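# Recursion Operator and Bäcklund Transformations for All Flows of Super mKdV Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguirre, Gomes, Retore, Spano and Zimerman conjectured that the recursion operator of the $\mathcal N=1$ super mKdV hierarchy generates its Bäcklund transformations, and checked this for $t_3$ and $t_5$. We prove a recursion for every positive flow and every monic polynomial Bäcklund matrix, in a class of super mKdV hierarchies of arbitrary rank. For the $\mathcal N=1$ hierarchy this settles the conjecture and gives all temporal Bäcklund equations in closed form, negative flows included. We also obtain a recursion operator acting on the Bäcklund variables alone, together with a factorization of the original operator. For $\widehat{sl}(n|n)$ the transformation is given explicitly for all $n\ge 2$ and all positive flows.

## 1 Introduction

An integrable hierarchy can be encoded in a graded affine algebra and one Lax operator shared by all its flows. For the $\mathcal N=1$ supersymmetric mKdV (smKdV) hierarchy the algebra lies in $\widehat{sl}(2,1)$ [1, 2]. Extensions to higher rank come from affine superalgebras with odd simple roots, such as $\widehat{sl}(n|n)$ [3, 4].

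In this setting a Bäcklund transformation is a gauge transformation between two field configurations. Its spatial part does not depend on the flow. Its temporal part is an overdetermined matrix equation, which must be shown to be consistent for each flow. For smKdV that equation was solved for $t_3$ and $t_5$ in [1]. Aguirre, Gomes, Retore, Spano and Zimerman [2] then derived a recursion operator and conjectured that it relates the temporal parts of consecutive flows. They checked the same two cases.

Darboux matrices are also known for individual supersymmetric equations of low rank [5, 6]. Their use throughout a hierarchy is discussed in [7] for the bosonic $A_n$ case and in [8] for fermionic, non-supersymmetric extensions of KdV. The negative smKdV flows were constructed in [9]. We know of no proof of the conjecture.

In this note we prove it and strengthen it in three ways.

* The temporal equations of all smKdV flows are obtained in closed form (Theorem 2).
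* The recursion of [2] treats the two configurations separately. We replace it by one operator $\mathcal R$ on the two Bäcklund variables. If $R$ is the operator of [2] and $\omega$ is the Bäcklund parameter, then $R=4\omega^{-4}+P_1Q$ and $\mathcal R=4\omega^{-4}+QP_1$, with explicit $P_1$ and $Q$ (Theorem 5).
* Consistency and recursion are proved for Bäcklund matrices of any degree and in any rank (Theorems 1 and 4), with explicit equations for $\widehat{sl}(n|n)$ (Theorem 3).

The tools come from the bosonic theory. They are Drinfeld–Sokolov dressing [10], polynomial Darboux matrices and their kernels (see [11]), and the construction of recursion operators from Lax pairs [12]. The idea that a Bäcklund transformation transports a recursion operator is due to Fokas and Fuchssteiner [13].

Sections 2 and 3 set up the hierarchies and their recursion operators. Section 4 constructs the Bäcklund transformations, and Section 5 derives their recursion.

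## 2 The smKdV hierarchy and its higher rank extensions

We use even supermatrices with entries in a complex Grassmann algebra, multiplied in the ordinary way. Fields are analytic and all statements are local. For a Laurent series $X$ in $z^{-1}$, let $X_{\ge0}$ be its polynomial part and $X_{<0}=X-X_{\ge0}$.

Let $\widehat{\mathcal G}$ be a graded Lie superalgebra of matrix Laurent polynomials in $z$, where grade $m$ corresponds to $z^{2m}$. Odd generators carry odd coefficients. We assume:

* $\lambda\widehat{\mathcal G}=\widehat{\mathcal G}$ for some $\lambda=z^h$, $h>0$.
* $\widehat{\mathcal G}$ contains $z^2E$, with $E$ numerical and diagonalizable.
* The grade zero elements that commute with $E$ are scalar matrices.

The operator $(\operatorname{ad}E)^h=\lambda^{-2}(\operatorname{ad}z^2E)^h$ is diagonalizable on each grade. Hence $\widehat{\mathcal G}=\mathcal K\oplus\mathcal M$, where $\operatorname{ad}z^2E$ vanishes on $\mathcal K$ and is invertible on $\mathcal M$. The Lax operator is

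$$L=\partial_x+A,\qquad A=z^2E+zA_{1/2}+A_0\in\widehat{\mathcal G},\qquad zA_{1/2}\in\mathcal M. \tag{1}$$

As in [10], there is a series $\Theta=\exp\sum_{k\ge1}z^{-k}\vartheta_k$, with $z^{-k}\vartheta_k\in\mathcal M$, such that

$$\Theta^{-1}L\Theta=\partial_x+z^2E+H, \tag{2}$$

where $H$ is a series in $\mathcal K$ of grades $\le0$. At each order, $[E,\vartheta_k]$ is chosen to cancel the $\mathcal M$ component, so the $\vartheta_k$ are differential polynomials in the fields. If $\chi$ is the minimal polynomial of $E$, the series $\mathcal E=\Theta E\Theta^{-1}$ satisfies

$$[L,\mathcal E]=0,\qquad \chi(\mathcal E)=0,\qquad \mathcal E=E+O(z^{-1}). \tag{3}$$

**Lemma 1.** *(i) $\mathcal E$ is the only matrix series satisfying (3). (ii) Let $\nabla$ be an even derivation plus a matrix Laurent polynomial. If $\nabla$ commutes with $L$, it commutes with $\mathcal E$.*

*Proof.* Let $Y$ be the difference of two solutions in case (i), and $Y=[\nabla,\mathcal E]$ in case (ii). Suppose $Y\neq0$, with leading coefficient $Y_0$. From $[L,Y]=0$ we get $[E,Y_0]=0$. Now subtract the two equations $\chi=0$, or commute $\chi(\mathcal E)=0$ with $\nabla$. The leading order gives $\chi'(E)Y_0=0$. Since $\chi$ has simple roots, $\chi'(E)$ is invertible, a contradiction. ∎

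Each element $z^{2N}g(E)\in\widehat{\mathcal G}$, with $N>0$ and $g$ a polynomial, defines a positive flow:

$$X_N=z^{2N}g(\mathcal E),\qquad B_N=(X_N)_{\ge0},\qquad \partial_{t_N}A=[L,B_N]=[(X_N)_{<0},L]. \tag{4}$$

The two expressions for $\partial_{t_N}A$ show that the form (1) is preserved. A negative flow is an equation $[L,\partial_t+B]=0$ in which $B\in\widehat{\mathcal G}$ has only negative grades and a prescribed lowest term. Its nonlocal coefficients, with their integration constants, count as part of the solution.

**The smKdV hierarchy.** Take $\lambda=z^4$ and, in terms of $3\times3$ matrix units,

$$\begin{aligned}
&M_2=e_{11}-e_{22},\quad M_1=e_{21}-e_{12},\quad K_1=-e_{12}-e_{21},\quad K_2=e_{11}+e_{22}+2e_{33},\\
&e_+=e_{13}+e_{32},\quad e_-=e_{23}+e_{31},\quad G_1=e_-+e_+,\quad F_2=e_--e_+,\\
&F_1=e_{13}-e_{23}+e_{31}-e_{32},\quad G_2=-e_{13}-e_{23}+e_{31}+e_{32}.
\end{aligned}$$

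The algebra consists of the elements

$$X=dM_2+z(\alpha F_2+\beta G_1)+z^2(aK_1+bK_2+cM_1)+z^3(\gamma F_1+\delta G_2), \tag{5}$$

whose eight coefficients are Laurent polynomials in $\lambda$. We set

$$E=K_1+K_2,\qquad A=z^2E+z\psi G_1+uM_2,\qquad u=-\phi_x. \tag{6}$$

This is the Lax matrix of [1, 2] conjugated by $\operatorname{diag}(z,z^{-1},1)$, with $\psi=\sqrt i\,\bar\psi$.

For odd $N$ and $g(E)=E$, the matrix $B_N$ solves the graded zero curvature equations with top term $z^{2N}E$ and zero integration constants. It is therefore the matrix $A_{t_N}$ of those papers. The potential evolves by $\partial_{t_N}\phi=-d$, where $dM_2$ is the grade zero part of $B_N$.

**The $\widehat{sl}(n|n)$ hierarchy, $n\ge2$.** Let the index $j\in\mathbb Z/2n$ have parity $j$. Put $(Sw)_j=w_{j+1}$, $\Lambda=zS$ and $\lambda=z^{2n}$. The algebra consists of the supertraceless sums $\sum g_k\Lambda^k$ with $g_k$ diagonal.

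Let $D=\partial_\theta+\theta\partial_x$. Let $\Phi$ be a diagonal matrix of even superfields, and suppose $\Psi=D\Phi$ satisfies $\sum_j(-1)^j\Psi_j=0$. For odd constants $\epsilon,\epsilon'$ we have

$$\nabla_\epsilon=\epsilon(D+\Psi-\Lambda),\qquad \nabla_\epsilon\nabla_{\epsilon'}=\epsilon'\epsilon L,\qquad L=\partial_x-\Lambda^2+[\Lambda,\Psi]+\Phi_x. \tag{7}$$

This $L$ has the form (1) with $E=-S^2$, and it commutes with $\nabla_\epsilon$. The flows are generated by $-\Lambda^{2N}$.

Write $B_N=d+\beta\Lambda+a\Lambda^2+\cdots$. By Lemma 1(ii), $[\nabla_\epsilon,B_N]=-[\nabla_\epsilon,(X_N)_{<0}]$. Both sides therefore have grade zero and equal $\epsilon Dd$. The flows thus take the supersymmetric form

$$\partial_{t_N}\Phi=d,\qquad [\nabla_\epsilon,\partial_{t_N}+B_N]=0. \tag{8}$$

## 3 Recursion operator for the hierarchies

A subscript $\tau$ denotes an arbitrary variation of the fields. We write $A_{\hat\tau}=RA_\tau$ if both variations preserve the form (1) and

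$$A_{\hat\tau}=\lambda A_\tau+[L,C] \tag{9}$$

for a polynomial $C\in\widehat{\mathcal G}$ of degree less than $h$ in $z$.

The flow consecutive to $t_N$ has $N'=N+h/2$ and $X_{N'}=\lambda X_N$. With $Y=(X_N)_{<0}$ we get

$$B_{N'}=\lambda B_N+C_N,\qquad C_N=(\lambda Y)_{\ge0}, \tag{10}$$

so $\partial_{t_{N'}}A=R\,\partial_{t_N}A$.

The matrix $C_N$ is obtained from $\partial_{t_N}A$ by quadratures. To see this, conjugate $[Y,L]=\partial_{t_N}A$ by $\Theta$. By (2), the $\mathcal M$ components of $\Theta^{-1}Y\Theta$ follow algebraically. The $\mathcal K$ components require one integration each, because $H$ is scalar up to $O(z^{-1})$. The constants are fixed by the vanishing of $Y$ at zero fields.

For smKdV, $C$ has the form (5) with coefficients independent of $\lambda$, and (9) reads

$$\begin{aligned}
&2\delta=-\psi_\tau, && 2c=u_\tau+2\psi\gamma,\\
&\gamma_x=u\delta-\psi c, && 2\beta=u\gamma+\psi(a+b)-\delta_x,\\
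&a_x=2\psi\beta-2uc, && b_x=-2\psi\beta,\\
&2d=c_x+2ua+2\psi\alpha,\qquad && \alpha_x=u\beta-\psi d,
\end{aligned} \tag{11}$$

together with $u_{\hat\tau}=d_x$ and $\psi_{\hat\tau}=\beta_x-u\alpha$. These are the equations that define the recursion operator of [2]. For any variation they are solved by integrating successively for $\gamma$, $a+b$, $b$ and $\alpha$.

For example, $\tau=x$ gives the coefficients of the $t_3$ flow:

$$\begin{aligned}
&\delta=-\tfrac12\psi_x,\quad \gamma=-\tfrac12u\psi,\quad c=\tfrac12u_x,\quad a=\tfrac12(\psi\psi_x-u^2),\quad b=-\tfrac12\psi\psi_x,\\
&\beta=\tfrac14\psi_{xx}-\tfrac12u^2\psi,\quad \alpha=\tfrac14(u\psi_x-u_x\psi),\quad d=\tfrac14(u_{xx}-2u^3+3u\psi\psi_x).
\end{aligned} \tag{12}$$

For $\widehat{sl}(n|n)$, write $\lambda X_N=\sum_k c^{(k)}\Lambda^k$. The identity $[\nabla_\epsilon,X_N]=0$ gives the recursion in superfields:

$$c^{(k-1)}_{j+1}+(-1)^kc^{(k-1)}_j=(D+\Psi_j-\Psi_{j+k})\,c^{(k)}_j,\qquad c^{(2n)}=\partial_{t_N}\Phi,\quad c^{(0)}=\partial_{t_{N+n}}\Phi.$$

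## 4 The Bäcklund transformations for all flows

Let $L_i=\partial_x+A^{(i)}$, $i=1,2$, be two operators of the form (1). A *Bäcklund matrix* is a monic matrix polynomial $K=z^r+k_1z^{r-1}+\dots+k_r$ satisfying

$$KL_1=L_2K,\qquad\text{that is,}\qquad K_x=KA^{(1)}-A^{(2)}K. \tag{13}$$

The temporal part of the transformation is

$$\partial_{t_N}K=KB^{(1)}_N-B^{(2)}_NK. \tag{14}$$

Every matrix polynomial $Y$ can be written uniquely as $Y=\operatorname{quo}(Y)K+\operatorname{rem}(Y)$ with $\deg\operatorname{rem}(Y)<r$. We also need the linearization of (13),

$$K_\tau L_1+KA^{(1)}_\tau=L_2K_\tau+A^{(2)}_\tau K. \tag{15}$$

Expanding and using (13) shows that, for any matrices $W_1,W_2$, it is solved by

$$A^{(i)}_\tau=[L_i,W_i],\qquad K_\tau=KW_1-W_2K. \tag{16}$$

**Theorem 1.** *Let (13) hold at $t_N=0$, where $t_N$ is any positive flow.*

*(i) At that time $KB_N^{(1)}-B_N^{(2)}K=\operatorname{rem}(KB_N^{(1)})$. The variations given by (4) and (14) satisfy (15).*

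*(ii) Let $A^{(1)}$ solve the flow. Evolve $K$ by the ordinary differential equation $\partial_{t_N}K=\operatorname{rem}(KB_N^{(1)})$, and set $A^{(2)}=\operatorname{quo}(KA^{(1)})$. Then (13) and (14) hold at all times, and $A^{(2)}$ solves the same flow.*

*Proof.* (i) The series $K\mathcal E^{(1)}K^{-1}$ satisfies (3) for $L_2$. By Lemma 1 it equals $\mathcal E^{(2)}$, so $KX_N^{(1)}=X_N^{(2)}K$. Therefore

$$KB_N^{(1)}-B_N^{(2)}K=(X_N^{(2)})_{<0}K-K(X_N^{(1)})_{<0}.$$

The left side is a polynomial and the right side has degree less than $r$. This proves the first claim. The second is a case of (16).

(ii) Put $t=t_N$, $\tilde B=\operatorname{quo}(KB^{(1)}_N)$ and $\Delta=KL_1-L_2K$. Then $\Delta$ is a polynomial of degree less than $r$ that vanishes at $t=0$. Also $K(\partial_t+B_N^{(1)})=(\partial_t+\tilde B)K$. It follows that

$$0=K[L_1,\partial_t+B_N^{(1)}]=[L_2,\partial_t+\tilde B]K+\Delta B_N^{(1)}-\tilde B\Delta-\Delta_t.$$

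Taking remainders gives the linear homogeneous equation $\Delta_t=\operatorname{rem}(\Delta B_N^{(1)}-\tilde B\Delta)$. Hence $\Delta=0$ and $[L_2,\partial_t+\tilde B]=0$.

We have $A^{(2)}=z^2E+z(A^{(1)}_{1/2}+[k_1,E])+\cdots$. Equations (2)–(4) and part (i) do not use the third assumption on $\widehat{\mathcal G}$, so they hold in the algebra of all matrices. Thus $\tilde B=B_N^{(2)}$, and $A^{(2)}$ satisfies the evolution equation (4). That equation places every $t$ derivative of $A^{(2)}$ at $t=0$ in $\widehat{\mathcal G}$. By analyticity, $A^{(2)}$ stays in $\widehat{\mathcal G}$. ∎

**The smKdV hierarchy.** For two configurations, subscripts $\pm$ on fields and coefficients denote sums and differences, as in $\phi_\pm=\phi_1\pm\phi_2$. In terms of the parameter $\omega$ and the auxiliary fermion $f_1$ of [1, 2], put

$$\kappa=\frac2{\omega^2},\qquad p=\frac{\phi_+}2,\qquad q=e^p,\qquad \eta=\frac{2\sqrt i}{\omega}f_1.$$

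The defect matrix of those papers becomes monic:

$$K=\begin{pmatrix}z^2&-\kappa q^2&-zq\eta\\-\kappa q^{-2}&z^2&-zq^{-1}\eta\\ zq^{-1}\eta&zq\eta&z^2+\kappa\end{pmatrix}. \tag{17}$$

Its spatial equation (13) is equivalent to [1, 2]

$$\partial_x\phi_-=2\kappa\sinh2p-\eta\psi_+\sinh p,\qquad \psi_-=2\eta\cosh p,\qquad \eta_x=\kappa\psi_+\cosh p. \tag{18}$$

It remains to see that the flows preserve the particular form (17). To an element (5) we assign the even vector field

$$\begin{aligned}
V_Xp&=-d-\kappa(a\sinh2p-c\cosh2p)+\eta\big[(\beta-\kappa\delta)\sinh p+(\alpha-\kappa\gamma)\cosh p\big],\\
V_X\eta&=2\kappa\big[(\beta+\kappa\delta)\cosh p+(\alpha+\kappa\gamma)\sinh p\big]-\kappa(b+a\cosh2p-c\sinh2p)\,\eta,
\end{aligned} \tag{19}$$

with all coefficients evaluated at $\lambda=\kappa^2$. The following lemma is proved in the Appendix.

**Lemma 2.** *(i) For every $X\in\widehat{\mathcal G}$ there is $X'\in\widehat{\mathcal G}$ with $KX=X'K+V_XK$. If $X$ is a polynomial, so is $X'$.*

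*(ii) For every variation of $(p,\eta)$ there is a polynomial $Z\in\widehat{\mathcal G}$ with $(\lambda-\kappa^2)K_\tau=ZK$.*

*(iii) Let $z_0^2=\kappa$ and $v=(q,q^{-1},-\eta/z_0)^T$. Then $V_X$ is characterized by the condition that $V_Xv+X(z_0)v$ is a multiple of $v$.*

**Theorem 2.** *Let $N$ be odd and positive. Let $\alpha_i,\beta_i,a_i,c_i$ be the coefficients of $zF_2$, $zG_1$, $z^2K_1$, $z^2M_1$ in $B_N^{(i)}$. The temporal part of the Bäcklund transformation is*

$$\begin{aligned}
\partial_{t_N}\phi_-&=\kappa(a_+\sinh\phi_+-c_+\cosh\phi_+)-\eta(\beta_+\sinh p+\alpha_+\cosh p),\\
\partial_{t_N}\eta&=\kappa(\beta_+\cosh p+\alpha_+\sinh p),
\end{aligned} \tag{20}$$

*in the following sense.*

*(i) If $(\phi_1,\psi_1)$ solves the $t_N$ flow, the system*

$$\partial_x(p,\eta)=V_{A^{(1)}}(p,\eta),\qquad \partial_{t_N}(p,\eta)=V_{B_N^{(1)}}(p,\eta) \tag{21}$$

*is compatible. For each of its solutions, $\phi_2=2p-\phi_1$ and $\psi_2=\psi_1-2\eta\cosh p$ solve the flow, and (14), (18) and (20) hold.*

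*(ii) Conversely, (18) and (20) imply (14) and the equations of motion of both configurations, wherever $\cosh p\cosh2p$ is invertible. This condition always holds for real $\phi_+$.*

*Proof.* (i) By Lemma 2(iii), system (21) describes the evolution of the line spanned by a solution of $L_1w=(\partial_{t_N}+B_N^{(1)})w=0$ at $z=z_0$. It is therefore compatible. Substituting $a=b=1$, $\beta=\psi_1$, $d=u_1$ in (19), with the other coefficients zero, shows that its spatial half is (18).

Whenever (18) holds, Theorem 1(i) and Lemma 2(i) give the identity

$$KB_N^{(1)}-B_N^{(2)}K=VK,\qquad V=V_{B_N^{(1)}}. \tag{22}$$

So (14) holds, and the second configuration satisfies the zero curvature equation.

Put $\mu=\beta-\alpha$ and $\nu=\beta+\alpha$. In (22), take the $(1,2)$ entry at order $z^0$, the $(1,3)$ and $(2,3)$ entries at order $z$, and the $(1,1)$ and $(2,2)$ entries at order $z^2$:

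$$\begin{aligned}
2Vp&=-d_1-d_2,\\
V\eta&=-(Vp+d_2)\eta+\kappa(q\nu_1+q^{-1}\mu_2),\\
V\eta&=(Vp+d_2)\eta+\kappa(q\nu_2+q^{-1}\mu_1),\\
d_2-d_1&=\kappa\big[q^2(a_1-c_1)-q^{-2}(a_2+c_2)\big]-\eta(q\nu_1-q^{-1}\mu_2),\\
d_2-d_1&=\kappa\big[q^2(a_2-c_2)-q^{-2}(a_1+c_1)\big]-\eta(q\nu_2-q^{-1}\mu_1).
\end{aligned}$$

The first line gives $\partial_{t_N}\phi_2=-d_2$. Averaging each remaining pair shows that the right sides of (20) equal $d_2-d_1$ and $V\eta$.

(ii) Eliminating $\psi_+$ from (18) gives

$$\partial_x\phi_-=2\kappa\sinh2p-\frac{\tanh p}{\kappa}\,\eta\eta_x=2\kappa\sinh2p-\frac{\sinh p}{4\kappa\cosh^3p}\,\psi_-\partial_x\psi_-. \tag{23}$$

Let a dot denote the actual time derivative minus the one prescribed by the flow, where the prescribed value for $\eta$ is $V\eta$. By Theorem 1(i) and (22), the dotted quantities solve the linearization of (18).

By the computation in (i), equations (20) say that $\dot\phi_-=\dot\eta=0$. The first form of (23) then gives $(4\kappa\cosh2p+\text{nilpotent})\,\dot p=0$. Hence $\dot p=0$, and (18) gives $\dot\psi_\pm=0$. ∎

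As an example, inserting (12) into (20) and using (18) gives

$$\begin{aligned}
4\partial_{t_3}\eta={}&\tfrac\kappa2\cosh p\,\big(2\psi_{+,xx}-\phi_{+,x}^2\psi_+\big)+\tfrac\kappa2\sinh p\,\big(\phi_{+,xx}\psi_+-\phi_{+,x}\psi_{+,x}\big)\\
&-3\kappa^2\sinh\phi_+\cosh^2p\;\phi_{+,x}\,\eta-3\kappa^3\sinh^2\phi_+\cosh p\;\psi_+.
\end{aligned}$$

This agrees with the superfield equation of [1]. In the component formulas of [1, 2] the last term is misprinted with the opposite sign.

**Negative smKdV flows.** System (21) remains compatible when $B^{(1)}_N$ is replaced by the matrix $B^{(1)}$ of a negative flow. By Lemma 2(i), the transformed matrix $B^{(2)}=(KB^{(1)}-K_t)K^{-1}$ lies in $\widehat{\mathcal G}$. It is $O(z^{-1})$ at infinity, so it has only negative grades. Its lowest coefficient is that of $B^{(1)}$ conjugated by $K(0)$.

For odd negative flows this coefficient is $K_2-e^{2\phi_1}e_{12}-e^{-2\phi_1}e_{21}$, and conjugation replaces $\phi_1$ by $\phi_2$. For the even negative flows of [9] it is $M_2$, and conjugation changes its sign. Thus (21) maps each odd negative flow to itself, and each even one to its time reverse.

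**The $\widehat{sl}(n|n)$ hierarchy.** We now mark the second configuration with a tilde. For a constant $\kappa\ne0$ and odd superfields $\sigma_j$, put

$$K=z^2(1+\sigma\Lambda^{-1}+\rho\Lambda^{-2}),\qquad \rho_j=\kappa\,e^{\Phi_{j-2}-\tilde\Phi_j}. \tag{24}$$

**Theorem 3.** *Let $\Phi$ solve a flow (8), with $B_N=d+\beta\Lambda+a\Lambda^2+\cdots$. The system*

$$D(\tilde\Phi_j-\Phi_j)=\sigma_j+\sigma_{j+1},\qquad (D+\tilde\Psi_j-\Psi_{j-1})\sigma_j=\rho_{j+1}-\rho_j, \tag{25}$$

$$\begin{aligned}
\partial_{t_N}(\tilde\Phi_j-\Phi_j)&=\sigma_j\beta_{j-1}+\sigma_{j+1}\tilde\beta_j+\rho_ja_{j-2}-\rho_{j+2}\tilde a_j,\\
(\partial_{t_N}+\tilde d_j-d_{j-1})\sigma_j&=\rho_j\beta_{j-2}-\rho_{j+1}\tilde\beta_j
\end{aligned} \tag{26}$$

*has a solution for any values of $\tilde\Phi$ and $\sigma$ at $x=\theta=t_N=0$, and the resulting $\tilde\Phi$ solves the same flow.*

*Proof.* Consider $K\nabla_\epsilon=\tilde\nabla_\epsilon K$, divided by $z^2$. Its coefficients of $\Lambda^0$ and $\Lambda^{-1}$ are (25). Its coefficient of $\Lambda^{-2}$ is $D\rho_j=(\Psi_{j-2}-\tilde\Psi_j)\rho_j$, which holds by (24). The first equation in (25) also gives $\sum_j(-1)^j\tilde\Psi_j=0$. By (7), $K$ is a Bäcklund matrix.

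Expanded in $\theta$, system (25) fixes the upper components of the superfields and is an ordinary differential system in $x$ for the lower ones. Solve it at $t_N=0$, and evolve $K$ as in Theorem 1(ii). The shape of $K$ is preserved, since series in $\Lambda^{-1}$ with diagonal coefficients form an algebra.

By (8), the argument with $\Delta$ applies with $\nabla_\epsilon$ in place of $L$. It gives $K\nabla_\epsilon=\tilde\nabla_\epsilon K$ at all times, with $\tilde\Psi_j=\Psi_j+\sigma_j+\sigma_{j+1}$. Equation (14) then holds by Theorem 1(i).

Define $\tilde\Phi$ at all times by (24). The coefficients of $\Lambda^{-2}$ in the two gauge equations give $D\tilde\Phi=\tilde\Psi$ and $\partial_{t_N}\tilde\Phi=\tilde d$. The coefficients of $\Lambda^0$ and $\Lambda^{-1}$ in (14) are (26). ∎

Without fermions, (25) becomes $\partial_x(\tilde\Phi_j-\Phi_j)=\rho_{j+2}-\rho_j$. This is two copies of the Fordy–Gibbons transformation [14].

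For $n=2$, take $\Phi=(0,\varphi,0,-\varphi)$ and similarly for $\tilde\Phi$. Put $\sigma=(-e^{-\Pi},e^{-\Pi},e^{\Pi},-e^{\Pi})\,\Xi$, where $2\Pi=\varphi+\tilde\varphi$. Then (25) reduces to

$$D(\tilde\varphi-\varphi)=2\,\Xi\cosh\Pi,\qquad D\Xi=2\kappa\sinh\Pi,$$

which is the superfield form of (18) given in [1].

## 5 Recursion operator for the Bäcklund transformations

We first treat the general case. One step of the recursion is a single polynomial division.

**Theorem 4.** *Let $K$ be any Bäcklund matrix, and let $(A_\tau^{(1)},A_\tau^{(2)},K_\tau)$ solve (15). Let $A^{(1)}_{\hat\tau}=RA^{(1)}_\tau$, with matrix $C^{(1)}$ in (9). Define $C^{(2)}$ and $K_{\hat\tau}$ as the quotient and remainder in*

$$\lambda K_\tau+KC^{(1)}=C^{(2)}K+K_{\hat\tau}. \tag{27}$$

*Then $\deg C^{(2)}<h$, the matrix $A^{(2)}_{\hat\tau}=\lambda A^{(2)}_\tau+[L_2,C^{(2)}]$ has degree at most one, and $(A_{\hat\tau}^{(1)},A_{\hat\tau}^{(2)},K_{\hat\tau})$ solves (15). For consecutive positive flows,*

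$$\partial_{t_{N'}}K=\operatorname{rem}\big(\lambda\,\partial_{t_N}K+KC_N^{(1)}\big), \tag{28}$$

*and the quotient is $C_N^{(2)}$.*

*Proof.* The left side of (27) has degree less than $r+h$, so $\deg C^{(2)}<h$. The new triple is $\lambda$ times the old one plus the triple (16) with $W_i=C^{(i)}$. It therefore solves the linear equation (15), which reads

$$A^{(2)}_{\hat\tau}K=KA^{(1)}_{\hat\tau}+K_{\hat\tau}A^{(1)}-A^{(2)}K_{\hat\tau}-\partial_xK_{\hat\tau}. \tag{29}$$

The right side has degree at most $r+1$, so $\deg A^{(2)}_{\hat\tau}\le1$.

For flows, (10) and (14) give $\partial_{t_{N'}}K=\lambda\partial_{t_N}K+KC_N^{(1)}-C_N^{(2)}K$. By Theorem 1(i) this has degree less than $r$. Uniqueness of division gives (28). ∎

For smKdV the division can be done explicitly. Where $\cosh p$ is invertible, (18) expresses both configurations through the unconstrained pair $(p,\eta)$:

$$u_{1,2}=-p_x\mp\Big(\kappa\sinh2p-\frac{\tanh p}{2\kappa}\,\eta\eta_x\Big),\qquad \psi_{1,2}=\frac{\eta_x}{2\kappa\cosh p}\pm\eta\cosh p. \tag{30}$$

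Let $P_i:(p_\tau,\eta_\tau)\mapsto(u_{i,\tau},\psi_{i,\tau})$ be the linearizations of these two maps. Let $R^{(i)}$ be the recursion operator of configuration $i$. Define

$$Q(u_{1,\tau},\psi_{1,\tau})=(V_Cp,\;V_C\eta), \tag{31}$$

where $C$ solves (11) for the first configuration and $V_C$ is given by (19).

**Theorem 5.** *The operator $\mathcal R=\kappa^2+QP_1$ satisfies*

$$P_1\mathcal R=R^{(1)}P_1,\qquad P_2\mathcal R=R^{(2)}P_2,\qquad R^{(1)}=\kappa^2+P_1Q \tag{32}$$

*on arbitrary variations. The four integration constants are the same in $Q$ and $R^{(1)}$. They may be chosen freely, and they determine those in $R^{(2)}$. With the constants of Section 3, the temporal Bäcklund equations of all positive flows are*

$$\partial_{t_{2k+1}}\begin{pmatrix}p\\ \eta\end{pmatrix}=\mathcal R^{\,k}\begin{pmatrix}p_x\\ \eta_x\end{pmatrix},\qquad k\ge0. \tag{33}$$

*Proof.* Through (17) and (30), any variation $(p_\tau,\eta_\tau)$ gives a solution of (15). Lemma 2 yields

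$$\lambda K_\tau+KC=(Z+C')K+\kappa^2K_\tau+V_CK.$$

Comparison with (27) shows that $C^{(2)}=Z+C'$ lies in $\widehat{\mathcal G}$. It also shows that $K_{\hat\tau}$ is the variation of (17) induced by $(p_{\hat\tau},\eta_{\hat\tau})=\mathcal R(p_\tau,\eta_\tau)$.

By Theorem 4, $A^{(2)}_{\hat\tau}\in\widehat{\mathcal G}$ has degree at most one. By the $z^3$ coefficient of (29), its grade $1/2$ part differs from that of $A^{(1)}_{\hat\tau}$ by a commutator with $E$, so it lies in $\mathcal M$. Hence $A^{(2)}_{\hat\tau}$ is a variation of $(u_2,\psi_2)$ and equals $R^{(2)}A^{(2)}_\tau$.

The new triple solves (15), which for the matrix (17) is the linearization of (30). This proves the first two identities in (32).

The first identity can be written as $(R^{(1)}-\kappa^2-P_1Q)P_1=0$. The operator $P_1$ is locally surjective, because finding a preimage amounts to solving the linearized spatial equation in (21). This proves the third identity.

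Finally, (10) and (19) give $V_{B_{N+2}}=\kappa^2V_{B_N}+V_{C_N}$, and $B_1=A$. Together with (22) this proves (33). ∎

The same recursion holds for negative flows. The flow consecutive to $B$ has the matrix $(\lambda B)_{<0}=\lambda B+C$, with $C=-(\lambda B)_{\ge0}$. Its vector field is $\kappa^2V_B+V_C$.

**Corollary (the conjecture of [2]).** *Let $\mathbb R^{(i)}$ be $R^{(i)}$ written for $(\phi_i,\psi_i)$, and let $T^{(i)}_N$ be the right side of the $t_N$ equations of motion of these fields. Assume (18), with $\cosh p\cosh2p$ invertible. For every odd $N\ge1$, the temporal Bäcklund equations of the flow $t_{N+2}$ are equivalent to*

$$\partial_{t_{N+2}}(\phi_-,\psi_-)=\mathbb R^{(1)}T_N^{(1)}-\mathbb R^{(2)}T_N^{(2)}. \tag{34}$$

*Proof.* By (10), the right side is $T^{(1)}_{N+2}-T^{(2)}_{N+2}$. Theorem 2(ii) shows that (20) implies (34).

Conversely, in the notation of that proof, (34) says that $\dot\phi_-=\dot\psi_-=0$. The second form of (23) gives $\dot p=0$, and (18) then gives $\dot\eta=0$. Hence (20) holds. ∎

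As a check of the factorization, set the fermions to zero. Then $u_1=-p_x-\kappa\sinh2p$, and

$$P_1=-(\partial_x+2\kappa\cosh2p),\qquad Q=-\tfrac14(\partial_x-2\kappa\cosh2p)-p_x\,\partial_x^{-1}u_1.$$

Multiplying out gives $\kappa^2+P_1Q=\tfrac14\partial_x^2-u_1^2-u_{1,x}\partial_x^{-1}u_1$, the mKdV recursion operator.

## Conclusions

The spatial part of a monic polynomial Bäcklund transformation determines a consistent temporal part for every positive flow. Consecutive temporal parts are related by the division (28). This holds for any degree of the Bäcklund matrix and for every algebra satisfying the assumptions of Section 2.

For smKdV, the conjecture of [2] follows. The recursion also closes on the Bäcklund variables, and its operator is obtained from $R-\kappa^2$ by exchanging two factors. Equations (33) form a hierarchy of their own, which (30) maps to smKdV in two ways. A second modified supersymmetric KdV equation was derived from the smKdV Bäcklund transformation in [15].

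The negative flows and the factorization (32) have been treated here only for the $\mathcal N=1$ model. It would be natural to extend both to the transformation (25).

## Appendix

Here we prove Lemma 2. Call a polynomial $X\in\widehat{\mathcal G}$, independent of $(p,\eta)$, *admissible* if $KX=X'K+VK$ for some polynomial $X'(p,\eta)\in\widehat{\mathcal G}$ and some even vector field $V$ in $(p,\eta)$. This condition is linear in $X$. For field-dependent $X$ it is applied pointwise.

**Generators.** The element $M_2$ is admissible, with $X'=M_2$, $Vp=-1$ and $V\eta=0$. For $X=z\epsilon e_+$ with $\epsilon$ odd, take $X'=X-q^{-1}\epsilon\eta M_2$. Matrix multiplication gives

$$KX-X'K=\kappa\begin{pmatrix}0&-q\epsilon\eta&-z\epsilon\\ q^{-3}\epsilon\eta&0&-zq^{-2}\epsilon\\ zq^{-2}\epsilon&z\epsilon&0\end{pmatrix}.$$

This is $VK$ for $Vp=\frac12q^{-1}\epsilon\eta$ and $V\eta=\kappa q^{-1}\epsilon$. Exchanging the indices $1$ and $2$ while sending $p\to-p$ fixes $K$ and exchanges $e_\pm$. So $z\epsilon e_-$ is also admissible.

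**Commutators.** Let $X$ and $Y$ be admissible, with vector fields $V$ and $W$. Apply $V$ to $WK=KY-Y'K$ and antisymmetrize:

$$[V,W]K=K[X,Y]-\big(VY'-WX'+[X',Y']\big)K.$$

Hence $[X,Y]$ is admissible. The relations

$$\{e_+,e_+\}=2e_{12},\qquad \{e_-,e_-\}=2e_{21},\qquad \{e_+,e_-\}=K_2,$$

$$[K_2,G_1]=G_2,\qquad [K_2,F_2]=F_1,\qquad \{G_1,F_1\}=2M_2,\qquad [M_2,e_\pm]=\pm e_\pm$$

show that $M_2$ and $ze_\pm$ generate all nonnegative grades. The auxiliary odd constants can be taken independent and then removed by linearity. Thus every polynomial $X\in\widehat{\mathcal G}$ is admissible.

**The vector field.** At $z=z_0$, the third row of $Kw=0$ makes $w_3$ a multiple of $\eta$. The first row then gives $w_1=q^2w_2$. So the kernel of $K(z_0)$ is spanned by $v$.

Apply $V$ to $K(z_0)v=0$ and use admissibility. This gives $K(z_0)(Vv+X(z_0)v)=0$, so $Vv+X(z_0)v=sv$ for some even $s$. With $\mu=\beta-\alpha$ and $\nu=\beta+\alpha$, the three components are

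$$\begin{aligned}
s&=Vp+d+\kappa b-\kappa(a+c)q^{-2}+q^{-1}\eta\,[\mu+\kappa(\gamma-\delta)],\\
s&=-Vp-d+\kappa b-\kappa(a-c)q^{2}+q\,\eta\,[\nu-\kappa(\gamma+\delta)],\\
V\eta&=\kappa q\,[\nu+\kappa(\gamma+\delta)]+\kappa q^{-1}[\mu-\kappa(\gamma-\delta)]+(s-2\kappa b)\eta.
\end{aligned}$$

Their unique solution is (19). This proves (iii), and also (i) for polynomial $X$.

**Multiplication by $\lambda$.** By the formulas for the generators, any variation of $(p,\eta)$ equals $V_X$ for a suitable $X=dM_2+z\epsilon e_+$. Since $V_{\lambda X}=\kappa^2V_X$, comparing (i) for $X$ and for $\lambda X$ gives

$$(\lambda-\kappa^2)V_XK=\big((\lambda X)'-\lambda X'\big)K,$$

which is (ii). Finally, for polynomial $X$ and $k>0$,

$$K\lambda^{-k}X=\lambda^{-k}X'K+(\lambda^{-k}-\kappa^{-2k})V_XK+V_{\lambda^{-k}X}K.$$

The factor $\lambda^{-k}-\kappa^{-2k}$ is a Laurent polynomial multiple of $\lambda-\kappa^2$. By (ii), the middle term lies in $\widehat{\mathcal G}K$. This proves (i) in general. ∎
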